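\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\Li}{{\rm Li}}

\begin{document}
\title{Exact spinon statistics in integrable $SU(N)$ chains of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-Abelian exclusion statistics of spinons in integrable $SU(N)$ chains of symmetric rank-$k$ tensors is encoded in a recursion matrix for truncated characters of the $SU(N)_k$ Wess-Zumino-Witten (WZW) model. We diagonalize this matrix for all $N$, $k$ and magnetic fields, using the roots of one polynomial of degree $N+k$. This yields exact expressions for the number of spinon states in any finite chain, for the distribution functions and for the grand potential. For the spin-$S$ Heisenberg chains the solution has an elementary parametric form.
\end{abstract}
\maketitle

The thermodynamics of an ideal gas of quasi-particles is fixed by the grand partition function $\Lambda$ of a single orbital. For Haldane's exclusion statistics \cite{hald} this function solves a small set of algebraic equations \cite{wu}. Particles with non-Abelian exchange statistics need a more general definition, which is due to Schoutens \cite{scho}. The characters of a conformal field theory are truncated in momentum space, the addition of an orbital is described by a recursion matrix, and $\Lambda$ is the largest eigenvalue of this matrix. The difficulty is that the dimension of the matrix grows with the number of primary fields.

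Frahm and Stahlsmeier \cite{frst} connected this construction with the integrable spin-$S$ Heisenberg chains. They counted the Bethe states of given spinon number by a $(2S-1)$-fold sum, matched the result to truncated characters of the $SU(2)_k$ WZW model with $k=2S$, and obtained the spinon distribution from a $(k+1)$-dimensional matrix. They found no closed form for general $k$ and verified the central charge numerically for $S\le3$. Guruswamy and Schoutens \cite{gusc} then proposed $k+1$ coupled equations involving pseudo-particles and checked them against the recursion for $k\le4$ (see also \cite{bcr}). For $SU(N)$ the recursion has been solved at level one \cite{scho,bosc}. For general $N$ and $k$ there are spinon-type character formulas \cite{kkn,hkkoty} and pseudo-particle descriptions \cite{abd}, but to our knowledge no solution of the eigenvalue problem. A related eigenvalue governs large deviations in box-ball systems, where it has been computed in examples \cite{kuly}.

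In this letter we solve the problem for all $N\ge2$ and $k\ge1$, with an independent fugacity for each spin component. The main results are the characteristic polynomial (\ref{charpol}) of the recursion matrix, the counting formula (\ref{count}), the distribution functions (\ref{dist}) and the grand potential (\ref{dilog}). Our tools are adapted from the totally asymmetric exclusion process (TASEP): determinantal wave functions \cite{schu}, sums over subsets of the roots of a polynomial \cite{bali}, and the treatment of the leading eigenvalue in Refs.~\cite{dele}.

We consider the integrable chain \cite{krs} whose $L$ sites carry the symmetric rank-$k$ tensor representation of $SU(N)$. Throughout we write $K=N+k$, so that a site has $d=\binom{K-1}{k}$ states. A Bethe multiplet contains $\nu_n^{(\alpha)}$ strings of length $n$ at nesting level $\alpha=1,\ldots,N-1$. The corresponding numbers of holes are
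\begin{equation}
 P_n^{(\alpha)}=E_n^{(\alpha-1)}-2E_n^{(\alpha)}+E_n^{(\alpha+1)}\ge0\ ,\qquad
 E_n^{(\alpha)}=\sum_{n'}\min(n,n')\,\nu_{n'}^{(\alpha)}\ ,
\end{equation}
with $E_n^{(0)}=L\min(n,k)$ and $E_n^{(N)}=0$. The quantum numbers of the strings of each type are equivalent to a non-decreasing sequence of $\nu_n^{(\alpha)}$ integers $J$ between $0$ and $P_n^{(\alpha)}$. These labels enumerate the multiplets of the chain completely \cite{kire}. Only this combinatorial theorem is needed below, and no assumption on the actual location of the Bethe roots.

Spinons are built from holes in the seas of $k$-strings. A hole at level $\alpha$ carries the $\alpha$-th fundamental representation. Following \cite{bosc96} we take the elementary spinon in the representation $\bar N$, so that this hole counts as $N-\alpha$ spinons. With $E\equiv E_k^{(1)}$ their total number is
\begin{equation}
 m=\sum_\alpha(N-\alpha)P_k^{(\alpha)}=(N-1)kL-NE\ .
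\label{spinons}
\end{equation}
A state in which $M_j$ of the $kL$ tensor indices have colour $j$ then contains $m_j=kL-E-M_j$ spinons of colour $j$. We grade the states by
\[
 \Delta=\frac{(N-1)kL^2}{2N}-{\cal C}\ ,\qquad
 {\cal C}=\frac12\sum C_{\alpha\alpha'}\min(n,n')\,\nu_n^{(\alpha)}\nu_{n'}^{(\alpha')}+\sum J\ ,
\]
where $C$ is the Cartan matrix. The object of interest is the sum over all $d^L$ states
\begin{equation}
 Z_L(a,q)=\sum q^{\Delta}\prod_{j=1}^N a_j^{m_j}\ .
\end{equation}
We abbreviate $A=a_1\cdots a_N$ and $Z_L(a)=Z_L(a,1)$.

To obtain a recursion we pass to paths $b^1,\ldots,b^L$. Here each $b=(b_1,\ldots,b_N)$ is one of the $d$ vectors of non-negative integers with sum $k$, and $M_j=\sum_\ell b_j^\ell$. The local energy of two neighbours is
\begin{equation}
 H(b,b')=\min_{1\le j\le N}\Big(\sum_{i<j}b_i+\sum_{i>j}b'_i\Big)\ .
\label{locen}
\end{equation}
We use the following known facts. The paths fall into classes (connected crystals), each of which carries the weights of one $SU(N)$ multiplet, and every $H(b^\ell,b^{\ell+1})$ is constant on a class. There is a bijection between these classes and the Bethe multiplets which preserves the highest weight and satisfies
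\begin{equation}
 {\cal C}=\sum_{\ell=1}^{L-1}(L-\ell)H(b^\ell,b^{\ell+1})\ ,\qquad
 E=\sum_{\ell=1}^{L-1}H(b^\ell,b^{\ell+1})\ .
\label{kkr}
\end{equation}
The first relation is proven in \cite{kire,naya}, and the second is a special case of Proposition~4.1 of \cite{saka}. Finally, for $A=1$ and $L\to\infty$ through multiples of $N$, the path sum $Z_L(a,q)$ tends to the vacuum character of the $SU(N)_k$ WZW model, with $\Delta$ as the conformal energy \cite{djkmo,kkn}.

We now place the spinons on the bonds, in the spirit of the domain wall picture of \cite{naya96}. Define occupation numbers and a $d\times d$ matrix by
\begin{equation}
 n_j(b,b')=\sum_{i<j}b_i+\sum_{i>j}b'_i-H(b,b')\ ,\qquad
 R_{bb'}(a)=\prod_{j=1}^N a_j^{\,n_j(b,b')}\ .
\label{rmat}
\end{equation}
Equivalently, the $n_j$ are the unique solution of
\begin{equation}
 n_{j+1}-n_j=b_j-b'_{j+1}\quad(j\ {\rm mod}\ N)\ ,\qquad \min_j n_j=0\ .
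\label{occ}
\end{equation}
Extend each path by $b^0=b^-\equiv(0,\ldots,0,k)$ and $b^{L+1}=b^+\equiv(k,0,\ldots,0)$. The two new bonds have $H=0$. Writing $n_j^\ell=n_j(b^\ell,b^{\ell+1})$, we find from (\ref{kkr}) that $\sum_{\ell=0}^L n_j^\ell=m_j$. Furthermore
\[
 \sum_j n_j^\ell=\sum_i(N-i)\big(b_i^\ell-b_i^{\ell+1}\big)+(N-1)k-NH(b^\ell,b^{\ell+1})\ ,
\]
and a summation by parts gives $N\Delta=\sum_{\ell,j}\big(L-\ell+j-\frac{N+1}{2}\big)n_j^\ell$. Therefore
\begin{equation}
 Z_L(a,q)=\Big[R(a^{(L)})\cdots R(a^{(1)})\,R(a^{(0)})\Big]_{b^-b^+}\ ,\qquad
 a_j^{(\ell)}=a_j\,q^{\left(\ell+j-\frac{N+1}{2}\right)/N}\ .
\label{rec}
\end{equation}
The chain thus has $L+1$ spinon orbitals with spacing $1/N$, and $R$ is the recursion matrix which adds one of them.

Let us first compare with the case $N=2$. Put $a_{1,2}=y\,{\rm e}^{\pm\beta h/2}$, and let $X_{ij}=\delta_{i,j+1}$ and $Y_{ij}=\delta_{i+j,k}$ for $0\le i,j\le k$. The matrix whose largest eigenvalue defines the distribution function in \cite{frst} is
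\[
 (1-a_1X)^{-1}(1-a_2X)^{-1}D\,Y\ ,\qquad D={\rm diag}(1,1-A,\ldots,1-A)\ .
\]
Conjugation by $1-a_1X$ turns it into $(1-a_2X)^{-1}D(1-a_1X^T)^{-1}Y$. The $(i,k-j)$ element of this product is
\[
 a_2^ia_1^j+(1-A)\sum_{l=1}^{\min(i,j)}a_2^{i-l}a_1^{j-l}=a_2^{\,i-\min(i,j)}a_1^{\,j-\min(i,j)}\ ,
\]
which is $R_{bb'}$ for $b_1=i$, $b'_2=j$. Hence (\ref{rmat}) contains the eigenvalue problem of Ref.~\cite{frst} as a special case.

For general $N$ the spectrum of $R$ is determined by the polynomial
\[
 p(w)=w^k\prod_{j=1}^N(w-a_j)\ .
\]
We shall show that the eigenvalues $\Lambda$ follow from the solutions $w_1,\ldots,w_N$ of
\begin{equation}
 p(w_1)=\cdots=p(w_N)=\gamma\ ,\qquad w_1\cdots w_N=1\ ,\qquad
 \Lambda=(-1)^{N-1}\,\frac{1-A}{\gamma}\ .
\label{bethe}
\end{equation}
It suffices to work at small $|a_j|$, since the outcome will be a polynomial identity.

Write $b_j=\lambda_j-\lambda_{j+1}$ with integers $\lambda_j$ and $\lambda_{N+1}=\lambda_1-k$, and call $\lambda$ admissible if all $b_j\ge0$. Functions of $b$ are then functions of admissible $\lambda$ which are invariant under a common shift of all $\lambda_j$. Let $\lambda'$ represent $b'$ and put $\kappa_j=\lambda'_{j+1}$. By (\ref{occ}), $b$ is represented by $\lambda_j=\kappa_j-n_j$. Dropping the condition $\min_jn_j=0$ only produces a geometric series in $A$, so that
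\begin{equation}
 \sum_b f(b)R_{bb'}=(1-A)\,({\cal T}f)(\kappa)\ ,\qquad
 ({\cal T}f)(\kappa)=\sum_{\lambda\le\kappa}f(\lambda)\prod_ja_j^{\kappa_j-\lambda_j}\ .
\label{tsum}
\end{equation}
The last sum runs over all admissible $\lambda$ with $\lambda_j\le\kappa_j$ for every $j$. The inverse of ${\cal T}$ is a local operator,
\begin{equation}
 ({\cal T}^{-1}g)(\lambda)=\sum_{V\subseteq\{j:\,b_j>0\}}g(\lambda-e_V)\prod_{j\in V}(-a_j)\ ,
\label{tinv}
\end{equation}
where $e_V$ is the indicator vector of $V$. To verify this insert $g={\cal T}f$. The coefficient of $f(\tilde\lambda)$ with $\tilde\lambda\le\lambda$ contains the sum of $(-1)^{|V|}$ over all subsets $V$ of $\{j:b_j>0,\ \tilde\lambda_j<\lambda_j\}$. If $\tilde\lambda_j<\lambda_j$ and $b_j=0$, then also $\tilde\lambda_{j+1}<\lambda_{j+1}$, and proceeding cyclically we reach an index with $b_j>0$. Hence this set is empty only for $\tilde\lambda=\lambda$, and all other terms cancel.

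Given a solution of (\ref{bethe}), let $F_j(x)$, $j=1,\ldots,N+1$, be the column vector with components $w_i^x\prod_{l=j}^N(w_i-a_l)$, $i=1,\ldots,N$. These vectors obey
\begin{equation}
 F_j(x)=F_{j+1}(x+1)-a_jF_{j+1}(x)\ ,\qquad F_1(x)=\gamma F_{N+1}(x-k)\ .
\label{cols}
\end{equation}
Because $w_1\cdots w_N=1$, the determinants
\[
 f(\lambda)=\det\big[F_1(\lambda_1),\ldots,F_N(\lambda_N)\big]\ ,\qquad
 g(\lambda)=\det\big[F_2(\lambda_1+1),\ldots,F_{N+1}(\lambda_N+1)\big]
\]
are shift invariant. By multilinearity ${\cal T}^{-1}g$ is again a determinant. Its $j$-th column is $F_j(\lambda_j)$ if $b_j>0$, and $F_j(\lambda_j)+a_jF_{j+1}(\lambda_{j+1})$ if $b_j=0$. The extra term is a multiple of the cyclically next column of $f$, since $F_{N+1}(\lambda_{N+1})=F_1(\lambda_1)/\gamma$. At least one column has no extra term, and starting from it all extra terms are removed by column operations. Thus ${\cal T}f=g$. For $\kappa_j=\lambda'_{j+1}$, shift invariance and (\ref{cols}) give
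\[
 g(\kappa)=\det\big[F_2(\lambda'_2),\ldots,F_{N+1}(\lambda'_{N+1})\big]=(-1)^{N-1}f(\lambda')/\gamma\ .
\]
With (\ref{tsum}) this proves $fR=\Lambda f$. Choosing $\lambda_{N+1}=0$ and distinct $w_i$, we normalize the eigenvector as
\begin{equation}
 \phi_b(w)=\frac{\det\big[F_2(\lambda_2),\ldots,F_{N+1}(\lambda_{N+1})\big]}{\prod_{i<j}(w_i-w_j)}
 =s_{(\lambda_2,\ldots,\lambda_N)}(w)+\ldots\ .
\label{wave}
\end{equation}
Here $s$ is a Schur polynomial, and the omitted terms have lower degree in $w$ and vanish at $a=0$.

These eigenvectors are complete. At $a=0$ the equations (\ref{bethe}) reduce to those which diagonalize the $SU(N)_k$ fusion algebra (cf.\ \cite{kost}). They have the $d$ solutions $w_i=\exp[2\pi\ii(\xi+\rho)_i/K]$, where $\xi$ runs over the integrable weights of level $k$ and $\rho$ is the Weyl vector. By the Kac-Peterson formula \cite{kape} the vectors (\ref{wave}) are then non-zero multiples of the columns of the unitary modular $S$-matrix, so they are linearly independent. At these points the roots of $p(w)=\gamma$ are simple and $\partial\ln(w_1\cdots w_N)/\partial\ln\gamma=N/K\ne0$. By the implicit function theorem all $d$ solutions persist for small $a$, and their eigenvectors remain a basis. We denote them by $w^\sigma$, $\gamma_\sigma$, $\Lambda_\sigma$ with $\sigma=1,\ldots,d$.

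The entire spectrum can now be written in one formula. Let $w_1,\ldots,w_K$ be \emph{all} roots of $p(w)=\gamma$ with $\gamma=(-1)^{N-1}(1-A)\,t$. For an $N$-element subset $I$ of $\{1,\ldots,K\}$ let $w_I=\prod_{i\in I}w_i$. Then
\begin{equation}
 \det\big(1-tR\big)=\frac1{1-A}\prod_{|I|=N}\big(1-w_I\big)\ .
\label{charpol}
\end{equation}
Indeed, the product is symmetric in the roots and hence a polynomial in $t$ and $a$. Since $w_i=O(|t|^{1/K})$, its degree in $t$ is at most $\frac NK\binom KN=d$. Each solution $\sigma$ makes its own factor vanish at $t=1/\Lambda_\sigma$, which accounts for $d$ zeros with multiplicity. At $t=0$ the non-zero roots are the $a_j$, and the product equals $1-A$. This proves (\ref{charpol}) for small $a$. After multiplication by $1-A$ it is a polynomial identity, so it holds for all $a$.

The same roots count the states of the finite chain. As power series in $t$ and $a$,
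\begin{equation}
 \sum_{L=0}^\infty Z_L(a)\,t^L=(1-A)\sum_{n=0}^\infty s_{(n^N)}(w_1,\ldots,w_K)\ ,
\label{count}
\end{equation}
where $(n^N)$ is the rectangular diagram with $N$ rows of length $n$. For the proof take $a$ small. With a symmetric polynomial $\chi$ in $N$ variables we associate
\[
 G_\chi(\gamma)=\sum_{|I|=N}\frac{\chi(\{w_i\}_{i\in I})}{(1-w_I)\prod_{i\in I,\,j\notin I}(w_i-w_j)}\ .
\]
This is symmetric in all $K$ roots. It is therefore rational in $\gamma$, and the apparent poles at $w_i=w_j$ cancel. What remains are simple poles at the $\gamma_\sigma$, where the solution $\sigma$ contributes a residue $r_\sigma\chi(w^\sigma)$ with $r_\sigma$ independent of $\chi$. For large $\gamma$ every term is $O(|\gamma|^{(\deg\chi-N-Nk)/K})$, which is $o(1/|\gamma|)$ if $\deg\chi<(N-1)k$. In that case the residues add up to zero:
\begin{equation}
 \sum_\sigma r_\sigma\chi(w^\sigma)=0\qquad{\rm for}\quad\deg\chi<(N-1)k\ .
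\label{sumrule}
\end{equation}
By (\ref{wave}) this applies to every $\phi_b$ except $\phi_{b^-}$. Moreover $\phi_{b^+}=1$, so that $\Lambda_\sigma^{L+1}=\sum_b\phi_b(w^\sigma)(R^{L+1})_{bb^+}$. Summing with weights $r_\sigma$ and using (\ref{rec}) and (\ref{sumrule}) we obtain
\[
 \sum_\sigma r_\sigma\Lambda_\sigma^{L+1}=Z_L(a)\sum_\sigma r_\sigma\phi_{b^-}(w^\sigma)\ .
\]
Consequently
\[
 G_1=\sum_\sigma\frac{r_\sigma}{\gamma-\gamma_\sigma}
 =\frac{(-1)^N}{1-A}\sum_\sigma\frac{r_\sigma\Lambda_\sigma}{1-t\Lambda_\sigma}
\]
is a $t$-independent multiple of $\sum_LZ_Lt^L$. On the other hand, for small $t$ we may expand $1/(1-w_I)$ in the definition of $G_1$. By the Laplace expansion of the determinant formula for Schur polynomials, the power $w_I^{n+k}$ contributes $s_{(n^N)}$ for $n\ge0$, and the lower powers contribute zero. At $t=0$ we have $s_{(n^N)}=A^n$ and $Z_0=1$. This fixes the constant and proves (\ref{count}).

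The coefficients are extracted with $s_{(n^N)}=\det(h_{n-i+j})$, where the complete symmetric functions of the roots are generated by $\sum_nh_nx^n=[\prod_j(1-a_jx)-\gamma x^K]^{-1}$. Setting all $a_j=y$, the number of $m$-spinon states is the coefficient of $y^m$ in
\begin{equation}
 Z_L=(-1)^{(N-1)L}(1-y^N)^{L+1}\sum_{n\ge0}y^{Nn-KL}\sum_{r_1+\cdots+r_N=L}\ \det_{1\le i,j\le N}
 \binom{n-i+j-kr_i+N-1}{Nr_i+N-1}\ .
\label{explicit}
\end{equation}
Here $r_i\ge0$, and a binomial vanishes whenever its upper entry is smaller than the lower one. The number of summations does not grow with $k$. As an illustration, for two spins $S=1$ the series over $n$ begins $1+6y^2+20y^4+43y^6$, in accordance with $Z_2=1+3y^2+5y^4$.

We turn to the thermodynamics. From now on $a_j>0$, so that all entries of $R$ are positive. Its largest eigenvalue, again called $\Lambda(a)$, is then simple and real analytic in $a$. For $q={\rm e}^{-\eta}$ with $\eta\to0$ and $\eta L\to\infty$ one has
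\begin{equation}
 \eta\ln Z_L(a,q)\ \to\ \Phi(a)=N\int_0^1\frac{dx}{x}\,\ln\Lambda(xa)\ .
\label{limit}
\end{equation}
To see this, split the product (\ref{rec}) at $\ell=\tau/\eta$. The factors with smaller $\ell$ have entries bounded from above and away from zero, and their normalized positive eigenvectors change by factors $1+O(\eta)$ from one $\ell$ to the next. At fixed $\tau$, every entry of their product is therefore ${\rm e}^{O(1)}\prod_{\ell\le\tau/\eta}\Lambda(aq^{\ell/N})$. Each remaining factor is a permutation matrix plus non-negative entries of order $q^{\ell/N}$. The row sums of their product thus lie between $1$ and $\exp O({\rm e}^{-\tau/N}/\eta)$. Taking $\eta\to0$ and then $\tau\to\infty$ gives (\ref{limit}).

It remains to identify the roots which belong to the largest eigenvalue. We separate the magnetic fields by writing $a_j=yz_j$ with $\prod_jz_j=1$, and rescale $w_i=yu_i$. Then (\ref{bethe}) becomes a parametric representation of $\Lambda(y)$:
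\begin{equation}
 Q(u_i)\equiv u_i^k\prod_{j=1}^N(z_j-u_i)=B\ ,\qquad
 y^{-N}=\prod_{i=1}^Nu_i\ ,\qquad
 \Lambda=\frac{y^N-1}{B\,y^K}\ .
\label{param}
\end{equation}
For small $B$ choose the $N$ roots close to the $z_j$. By the argument principle,
\[
 \sum_i\ln u_i=-\oint\frac{du}{2\pi\ii\,u}\,\ln\Big(1-\frac{B}{Q(u)}\Big)\ ,
\]
with a contour enclosing the $z_j$ but not the origin. Expanding in $B$ and moving the contour onto the pole at $u=0$ gives
\begin{equation}
 N\ln y=\sum_{r=1}^\infty\frac{B^r}{r}\ [u^{kr}]\prod_{j=1}^N\Big(1-\frac u{z_j}\Big)^{-r}\ ,
\label{series}
\end{equation}
where $[u^{kr}]$ denotes the Taylor coefficient. The first term is positive, so the eigenvalue (\ref{param}) has a non-zero limit for $B\to0$, i.e.\ for $y\to1$. At $A=1$, however, $H$ drops out of (\ref{rmat}) and $R$ has rank one. Our choice therefore gives the largest eigenvalue near $y=1$. By analyticity it does so along any real analytic continuation.

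To carry out this continuation consider $\vartheta(u)=k|\arg u|+\sum_j|\arg(u-z_j)|$, which is continuous away from the zeros of $Q$. On a root of $Q(u)=B$ with real $B\ne0$, the ratio $\vartheta/\pi$ is an integer. It is thus constant as $B$ moves along either half axis, and roots with different $\vartheta$ never meet. For $|B|\to\infty$ we have $u^K\simeq(-1)^NB$ and $\vartheta\simeq K|\arg u|$. Hence exactly $N$ roots have $\vartheta<N\pi$ if $B<0$, and exactly $N-1$ if $B>0$. Their product is real, non-zero and analytic in $B$ on each half axis. For $B\to0$ they all approach points $z_j$, because a root tending to the origin has $\vartheta\ge N\pi$.

For $B>0$ the missing root is a real number $v$ with $0<v<\min_jz_j$. We take $v$ as the parameter and put $B=Q(v)$. As $v$ decreases to zero, (\ref{param}) covers all $y>1$. For $B<0$ the required roots are precisely those with $\vartheta<N\pi$. As $B\to-\infty$ one finds $y\to0$ and $w_i\to\omega_i\equiv{\rm e}^{\ii\pi(N+1-2i)/K}$, so that this half axis covers all $y<1$. In this range the conserved values of $\vartheta$ bring (\ref{bethe}) into the form
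\begin{equation}
 K\ln\frac{w_i}{\omega_i}+\sum_{j=1}^N\ln\Big(1-\frac{a_j}{w_i}\Big)=\ln\frac{1-A}{\Lambda}\ ,\qquad
 \sum_{i=1}^N\ln\frac{w_i}{\omega_i}=0\ .
\label{logbethe}
\end{equation}
Principal branches are understood. If a conjugate pair $w_i,w_{N+1-i}$ has become real, one member is taken on the upper side of the real axis and the other on the lower side.

There are $N$ orbitals per unit of $\Delta$. The distribution function of spinons with colour $j$ and energy $\epsilon$, normalized as in \cite{frst}, is therefore $\bar n_j=Na_j\partial_{a_j}\ln\Lambda$ at $y={\rm e}^{-\beta(\epsilon-\mu)}$. Differentiation of (\ref{bethe}) gives
\[
 \frac{d\ln w_i}{\varrho_i}=d\ln\gamma+\sum_j\frac{a_j\,d\ln a_j}{w_i-a_j}\ ,\qquad
 \frac1{\varrho_i}=K+\sum_j\frac{a_j}{w_i-a_j}\ .
\]
Eliminating $d\ln\gamma$ by means of $\sum_id\ln w_i=0$ we arrive at
\begin{equation}
 \bar n_j(\epsilon)=\frac{N}{\sum_i\varrho_i}\ \sum_{i=1}^N\varrho_i\,\frac{a_j}{w_i-a_j}\ -\ \frac{NA}{1-A}\ ,
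\label{dist}
\end{equation}
to be read as a limit where individual terms are singular. At high energies $w_i\to\omega_i$ and $\bar n_j\simeq a_j\sin(\pi N/K)/\sin(\pi/K)$. The prefactor of this Boltzmann tail is the quantum dimension of the spinon, as required by the general argument of \cite{bosc}.

For $\mu\le0$ the integral (\ref{limit}) can be done as well:
\begin{equation}
 \Phi(a)=\sum_{i,j=1}^N\Li_2\Big(\frac{a_j}{w_i}\Big)-\Li_2(A)+\frac K2\sum_{i=1}^N\ln^2\frac{w_i}{\omega_i}\ .
\label{dilog}
\end{equation}
Both sides vanish at $y=0$. By (\ref{logbethe}) the derivative of the right hand side with respect to $\ln w_i$ is independent of $i$, so the variation of the roots with $y$ does not contribute. The explicit dependence on $\ln y$ yields $N\ln(1-A)-\sum_{i,j}\ln(1-a_j/w_i)$, which equals $N\ln\Lambda$ by (\ref{logbethe}). This proves (\ref{dilog}). At $\mu=0$ the $w_i$ are a permutation of the $z_j$. Taking the real part, with ${\rm Re}[\Li_2(x)+\Li_2(1/x)]=\frac{\pi^2}3-\frac12\ln^2x$ for $x>0$ and $\sum_i(N+1-2i)^2=\frac13N(N^2-1)$, we find
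\begin{equation}
 \Phi\big|_{\mu=0}=\frac{\pi^2}6\,\frac{k(N^2-1)}{N+k}+\frac k2\sum_{j=1}^N\ln^2z_j\ .
\end{equation}
The spinon distribution thus reproduces the central charge $c=k(N^2-1)/(N+k)$ and the magnetic susceptibility of the WZW model. For $N=2$ this replaces the numerical test of \cite{frst} by a direct calculation valid for every $S$.

Without magnetic field, (\ref{series}) simplifies to
\begin{equation}
 \ln y=\frac1K\sum_{r=1}^\infty\binom{Kr}{Nr}\frac{B^r}r\ ,\qquad |B|<B_c=\frac{N^Nk^k}{K^K}\ .
\label{zero}
\end{equation}
This is the series found by Derrida and Lebowitz \cite{dele} for the TASEP with $N$ particles on a ring of $K$ sites, with $-\ln y$ as the parameter conjugate to the current. It is symmetric in $N$ and $k$. Together with (\ref{param}) and analyticity in $y$, this turns the particle-hole symmetry of that process into a level-rank duality of the spinon statistics,
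\begin{equation}
 \frac{\Lambda_{N,k}(y)}{1-y^N}=\frac{\Lambda_{k,N}(y)}{1-y^k}\ .
\label{dual}
\end{equation}
With $\Lambda_{1,N}=1$ one recovers the Gentile statistics $\Lambda_{N,1}=1+y+\cdots+y^{N-1}$ known at level one \cite{scho,bosc}. The first two terms of (\ref{zero}) give the total occupation $\bar n=\sum_j\bar n_j$ at the chemical potential,
\[
 \bar n(\mu)=\frac{NK}2\binom{2K}{2N}\binom KN^{-2}-Nk-\frac{N^2}2\ .
\]
If $N$ and $k$ both tend to infinity at fixed $\zeta=B/B_c\in(-1,1)$, Stirling's formula applies uniformly in $r$. The statistics then takes a scaling form which does not depend on $N/k$:
\[
 \sqrt{2\pi NkK}\ \beta(\mu-\epsilon)\to\Li_{3/2}(\zeta)\ ,\qquad \Lambda/d\to\Li_{3/2}(\zeta)/\zeta\ .
\]

Finally we return to the spin-$S$ chains. For any solution of (\ref{bethe}) the quotient $(p(w)-\gamma)/\prod_{i=1}^N(w-w_i)$ is a monic polynomial of degree $k$. Computing its leading coefficient from the expansion around $w=0$ gives $\Lambda=h_k(w_1^{-1},\ldots,w_N^{-1})$. For $N=2$ we put $w_{1,2}={\rm e}^{\pm\ii\theta}$ and $U_n=\sin(n+1)\theta/\sin\theta$. The $k+1$ eigenvalues in an arbitrary field are then
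\begin{equation}
 \Lambda=U_k\ ,\qquad U_{k+1}-(a_1+a_2)\,U_k+a_1a_2\,U_{k-1}=0\ .
\label{su2}
\end{equation}
In zero field the imaginary part of (\ref{logbethe}) reads $k\theta+2\arg({\rm e}^{\ii\theta}-y)=\pi$, which can be solved for $y$. The distribution function of Ref.~\cite{frst} is therefore, for every $k=2S$,
\begin{equation}
 {\rm e}^{-\beta(\epsilon-\mu)}=\frac{\cos(S+1)\theta}{\cos S\theta}\ ,\qquad
 \bar n(\epsilon)=2\,\frac{\cot\theta-(2S+1)\cot(2S+1)\theta}{(S+1)\tan(S+1)\theta-S\tan S\theta}\ .
\label{spinS}
\end{equation}
Here $0<\theta<\pi/(2S+2)$ for $\epsilon>\mu$, and $\theta$ is imaginary for $\epsilon<\mu$. Elimination of $\theta$ gives $\Lambda=1+y$ for $S=\frac12$ and $(\Lambda-1)^2=y^2(\Lambda+1)$ for $S=1$, in agreement with \cite{frst}.

Eq.~(\ref{su2}) also settles the relation to the pseudo-particle equations of \cite{gusc}. These can be written as
\[
 \big(1-\tilde x_j^{-1}\big)\sqrt{x_0/x_1}=a_j\quad(j=1,2)\ ,\qquad
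 x_n-1=\sqrt{x_{n-1}x_{n+1}}\quad(0<n<k)\ ,
\]
where $x_k=1$, and $x_0=\tilde x_1\tilde x_2$ is the partition function of a level consisting of two orbitals. On the branch of the largest eigenvalue $\cos\theta$ starts from $\cos\frac{\pi}{k+2}$ at $a=0$ and cannot cross the largest zero of $U_k=\Lambda>0$. Thus $U_0,\ldots,U_k$ are positive. Put $x_n=U_{k-n}^2$ and $\tilde x_j=U_k/(U_k-a_jU_{k-1})$. The displayed equations hold because $U_n^2-1=U_{n-1}U_{n+1}$, and the same identity reduces $x_0=\tilde x_1\tilde x_2$ to (\ref{su2}). Hence $x_0=\Lambda^2$, and the agreement found in \cite{gusc} for $k\le4$ holds for all levels and fields.

In conclusion, the recursion matrix for $SU(N)_k$ spinons has dimension $\binom{N+k-1}{k}$, but its spectrum is fixed by a single polynomial equation of degree $N+k$. The roots of this equation give the spinon content of every finite chain and the thermodynamics of the ideal spinon gas of the WZW model. As in \cite{frst}, the distribution functions refer to this conformal regime and do not include the interaction of spinons in the lattice Hamiltonian at finite density. For $N>2$ we have resolved the combination (\ref{spinons}) of the $N-1$ hole numbers, which is the one entering the recursion for the characters. Whether the problem remains soluble with a separate fugacity for each type of hole, or for other Lie algebras, is left open.

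\end{document}
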